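\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\UX}{\mathsf{U}X}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{The pressure metric at a Fuchsian point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Labourie and Wentworth that expresses the pressure metric on the Hitchin component, at a Fuchsian point, in terms of holomorphic differentials. The coefficient is obtained from the constant term of a Taylor series and Euler's Beta integral. The computation also corrects the value of the coefficient given in their paper.
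\end{abstract}

\maketitle

\section{Introduction}

A closed hyperbolic surface has a geodesic flow and a complex structure, and each leads to a metric on Teichm\"uller space. Wolpert \cite{Wol} proved that the two metrics are proportional, and McMullen \cite{McM} interpreted this result as the computation of a variance. Labourie and Wentworth \cite{LW} extended it to Hitchin representations. Our purpose is to prove their theorem by a much shorter route.

Fix a closed Riemann surface $X$ of genus at least two, with canonical bundle $K$ and conformal metric of curvature $-1$. Composing its uniformizing representation with the irreducible representation in dimension $n$ gives the \emph{Fuchsian point} $\delta_0$ of the Hitchin component for $\mathsf{PSL}(n,\mathbb R)$. Through Hitchin's parametrization \cite{Hit}, each $q\in\bigoplus_{k=2}^nH^0(X,K^k)$ determines a tangent vector $\psi^0(q)$ at $\delta_0$, called the \emph{standard deformation}. The \emph{pressure metric} $\mathbf P$ was constructed by Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} from the Hessian of the renormalized intersection $J$. We scale it as in the computations of \cite[\S6.2.1]{LW}, so that $\Hess J=\frac{4}{(n-1)^2}\mathbf P$ at $\delta_0$.

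\begin{theorem}{\sc[Pressure metric]}\label{thm:main}
For $2\leq k\leq n$ and $q\in H^0(X,K^k)$,
\[
\mathbf P_{\delta_0}\bigl(\psi^0(q),\psi^0(q)\bigr)
=\frac{2}{(2k-1)!\,\pi\,|\chi(X)|}
\left[\frac{(k-1)!\,(n-1)!}{(n-k)!}\right]^2\int_X\|q\|^2\,\dd\sigma\ .
\]
The standard deformations given by differentials of distinct degrees are $\mathbf P$-orthogonal.
\end{theorem}

This is \cite[Theorem 1.0.1]{LW} with one change: we have $2/(2k-1)!$ where that statement has $1/2^{k-1}$. The printed coefficient is incorrect, chiefly because a factor $(2k-1)!$ is lost in an asymptotic estimate. In the Appendix we account for the whole difference and check our value against Wolpert's formula.

As in \cite{LW}, the proof has two ingredients. The first is a version of Gardiner's formula \cite{Gar}: the variation of the logarithm of the largest eigenvalue along a closed geodesic is a multiple of the period of $\Re q$. The method, variation of parameters, is that of \cite{LW}, and we shorten it in two places. In Section \ref{sec:tangent}, the variation of the flat connection is found from flatness and one application of Stokes' theorem, a standard argument in the Hodge theory of Higgs bundles \cite{Sim92}. This replaces the comparison of three moduli spaces and the Bochner argument of \cite[\S3]{LW}. In Section \ref{sec:holonomy}, the coefficient appears as a derivative of $(1-x/2)^{n-1}$, because the relevant eigenvector is a tensor power.

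The second ingredient is the variance of $\Re q$ under the geodesic flow, and here lies the main simplification. Labourie and Wentworth expand $q$ in a Taylor series in the disk, integrate along rays, square, and average over circles. Every Taylor coefficient then contributes. They must determine the mean square of each one, and then the asymptotics of a series of squared incomplete Beta functions \cite[\S6.5 and Appendix B]{LW}. We keep their circle average, but apply it to a single correlation, with one of the two points at the center of the disk. Only the constant Taylor coefficient survives, and the normalized correlation at time $s$ is exactly
\[
\cosh^{-2k}(s/2)\ .
\]
The variance is obtained by integrating this function, and orthogonality comes from the same identity. This is done in Section \ref{sec:variance}.

The function $\cosh^{-2k}(s/2)$ is classical: it is the matrix coefficient of a lowest weight vector in Bargmann's discrete series \cite{Bar}. Luo, Rudnick and Sarnak \cite[\S3]{LRS} diagonalize and compute the variance of the geodesic flow by decomposing $L^2$ into irreducible representations of $\mathsf{PSL}(2,\mathbb R)$, which gives another approach to the second ingredient. We need neither this decomposition nor the classification of unitary representations. For later work on pressure metrics at Fuchsian points, see Dai \cite{Dai} and Sambarino \cite{Sam}.

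The proof uses no result of \cite{LW}. Apart from textbook facts, we quote only the results that construct the two objects being compared: Hitchin's parametrization (Theorem \ref{thm:hitchin}) and the pressure metric (Theorem \ref{thm:bcls}).

\section{Preliminaries}

We fix notation here, following the normalizations of \cite[\S2]{LW}. A dot denotes the derivative at $t=0$.

\subsection{Differentials as functions}
Let $\dd\sigma$ be the area form of $X$, of total mass $2\pi|\chi(X)|$. Let $\phi_s$ be the geodesic flow on the unit tangent bundle $\UX$. The Liouville probability measure $\mu$ is invariant under $\phi_s$ and under the rotations $u\mapsto e^{i\theta}u$. A $k$-differential $q$ gives two functions on $\UX$,
\[
\hat q(u)=q(u,\dots,u)\ ,\qquad \breve q=\Re\,\hat q\ ,
\]
and $\hat q(e^{i\theta}u)=e^{ik\theta}\hat q(u)$. If the hyperbolic metric is $\sigma|\dd z|^2$, the hermitian metric on $K$ is defined by $\|\dd z\|^2=2/\sigma$. Thus $\|q\|^2=2^k|\hat q|^2$. For $k\geq1$, averaging over rotations gives
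\begin{equation}\label{eq:L2}
\int_{\UX}\breve q\,\dd\mu=0\ ,\qquad
\int_{\UX}\breve q^{\,2}\,\dd\mu=\frac{1}{2^{k+2}\pi|\chi(X)|}\int_X\|q\|^2\,\dd\sigma\ .
\end{equation}
It also shows that $\int\breve q\,\breve p\,\dd\mu=0$ when $q$ and $p$ have distinct positive degrees.

\subsection{The Hitchin parametrization}
Give $V=\Sym^{n-1}\mathbb C^2\subset(\mathbb C^2)^{\otimes(n-1)}$ the induced hermitian product. Let $N\in\End V$ be the action of $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\mathfrak{sl}(2)$, so that $N^*$ is the action of the transposed matrix. Let $\mathfrak g_j\subset\End V$ be the $j$-eigenspace for the adjoint action of $\operatorname{diag}(\frac12,-\frac12)$. Then $N^j\in\mathfrak g_j$ and $N^*\in\mathfrak g_{-1}$.

Choose a line bundle $S$ with $S^2=K$ and put $\mathcal E=\Sym^{n-1}(S\oplus S^{-1})$. Then $K\otimes\End\mathcal E=\bigoplus_jK^{j+1}\otimes\mathfrak g_j$. For $q=(q_2,\dots,q_n)$ with $q_k\in H^0(X,K^k)$, this bundle has the holomorphic sections
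\[
\Phi_0=\tfrac1{\sqrt2}\,N^*\ ,\qquad \varphi_q=\sum_{k=2}^nq_k\otimes N^{k-1}\ ,\qquad \Phi_q=\Phi_0+\varphi_q\ .
\]
In the notation of \cite{LW}, $N^*/\sqrt2=Y$ and $N^{k-1}=E^0_{k-1}$.

\begin{theorem}[Hitchin \cite{Hit}, Simpson \cite{Sim88}]\label{thm:hitchin}
For each $q$ there is a unique hermitian metric of determinant one on $\mathcal E$ such that $D_q=\nabla_q+\Phi_q+\Phi_q^{*_q}$ is flat, where $\nabla_q$ and $*_q$ are the Chern connection and the adjoint for that metric. The metric depends smoothly on $q$. The map sending $q$ to the monodromy $\delta_q$ of $D_q$ is a diffeomorphism onto the Hitchin component.
\end{theorem}

For $q=0$ the metric is the one induced from $K$, and the monodromy is the Fuchsian point. In this case we simply write $\nabla=\partial+\bar\partial$, $*$ and $D$. The standard deformation $\psi^0(q)$ is the velocity of $t\mapsto\delta_{tq}$ at $t=0$.

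\subsection{A frame along geodesics}\label{sec:frame}
For $u\in\UX$, choose $\xi\in S$ with $\xi^2(u)=1/\sqrt2$. It has norm one and is unique up to sign. The basis $(\xi,\xi^{-1})$ identifies the fiber of $\mathcal E$ isometrically with $V$. When $u$ is the velocity of a geodesic, this frame is $\nabla$-parallel along it, since the Chern connection of $K$ is the Levi-Civita connection.

An element $w\in K^{j+1}$ equals $2^{(j+1)/2}\hat w(u)\,\xi^{2j+2}$. Hence, for $M\in\mathfrak g_j$, the $1$-form $w\otimes M$ takes the value $2^{j/2}\hat w(u)M$ on $u$ in this frame. In particular, for $q$ of degree $k$,
\begin{equation}\label{eq:frame}
\Phi_0(u)=\tfrac12N^*\ ,\qquad \varphi_q(u)=2^{(k-1)/2}\,\hat q(u)\,N^{k-1}\ .
\end{equation}

\section{First Variation of the Flat Connection}\label{sec:tangent}

The following proposition shows that $\psi^0(q)$ is represented by the $1$-form $\varphi_q+\varphi_q^*$, which is the description used in \cite[\S4]{LW}.

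\begin{proposition}\label{prop:tangent}
The derivative of $D_{tq}$ at $t=0$ is $\dot D=\varphi_q+\varphi_q^*$.
\end{proposition}

\begin{proof}
Write the metric for $tq$ as $\langle H_t\,\cdot,\cdot\rangle$, and let $Z=\dot H=Z^*$. Its Chern connection is $\nabla+H_t^{-1}\partial H_t$, and the adjoint of $\Phi_{tq}$ is $H_t^{-1}\Phi_{tq}^*H_t$. Therefore
\[
\dot D=\varphi_q+\varphi_q^*+\alpha+\beta\ ,\qquad\text{where }\ \alpha=\partial Z\ ,\quad\beta=[\Phi_0^*,Z]\ .
\]
Flatness gives $\dd_D\dot D=0$. Since $q$ is holomorphic and $N$ commutes with its powers, $\dd_D\varphi_q=\bar\partial\varphi_q+[\Phi_0^*\wedge\varphi_q]=0$. In the same way $\dd_D\varphi_q^*=0$. Hence $\dd_D(\alpha+\beta)=0$.

Now $DZ=(\alpha+\beta)+(\alpha^*-\beta^*)$, and $\Tr(\omega\wedge\omega)=0$ for every $1$-form $\omega$. By Stokes' theorem and a comparison of types,
\[
0=\int_X\Tr\bigl(DZ\wedge(\alpha+\beta)\bigr)=\int_X\Tr(\alpha^*\wedge\alpha-\beta^*\wedge\beta)\ .
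\]
If $\alpha=a\,\dd z$ and $\beta=b\,\dd\bar z$ locally, the last integrand is $\Tr(a^*a+b^*b)\,\dd\bar z\wedge\dd z$. Thus $\alpha=\beta=0$.
\end{proof}

\section{First Variation of the Largest Eigenvalue}\label{sec:holonomy}

Let $\gamma$ be any oriented closed geodesic, simple or not, and let $\ell_\gamma$ be its length. We regard $\gamma$ as a periodic orbit in $\UX$, and write $\lambda_\gamma(\delta)$ for the spectral radius of the holonomy of $\delta$ along $\gamma$.

\begin{theorem}{\sc[Gardiner formula]}\label{thm:gardiner}
For $q\in H^0(X,K^k)$ with $2\leq k\leq n$,
\[
\dd\log\lambda_\gamma\bigl(\psi^0(q)\bigr)=c_k\int_\gamma\breve q\,\dd s\ ,\qquad
c_k=(-1)^k\,2^{(3-k)/2}\,\frac{(n-1)!}{(n-k)!}\ .
\]
\end{theorem}

\begin{proof}
Use the frame of Section \ref{sec:frame} along $\gamma$. By Proposition \ref{prop:tangent} and \eqref{eq:frame}, the $D_{tq}$-parallel sections are the solutions of $y'=-\bigl(A+tB(s)+O(t^2)\bigr)y$, where
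\[
A=\tfrac12(N+N^*)\ ,\qquad B(s)=(\varphi_q+\varphi_q^*)(\gamma'(s))\ .
\]
The frame closes up to sign, so the holonomy is $\pm M_t$, where $M_t$ is the solution operator from $0$ to $\ell_\gamma$. Variation of parameters gives
\[
M_0=e^{-\ell_\gamma A}\ ,\qquad \dot M=-\int_0^{\ell_\gamma}e^{-(\ell_\gamma-s)A}B(s)\,e^{-sA}\,\dd s\ .
\]
The operator $A$ is self-adjoint. Its smallest eigenvalue $-(n-1)/2$ is simple, with unit eigenvector
\[
v=v_0^{\otimes(n-1)}\ ,\qquad v_0=\tfrac1{\sqrt2}(1,-1)\ .
\]
So the largest eigenvalue $\lambda=e^{(n-1)\ell_\gamma/2}$ of $M_0$ is simple, and its logarithmic derivative is
\begin{equation}\label{eq:perturb}
\lambda^{-1}\langle\dot Mv,v\rangle=-\int_0^{\ell_\gamma}\langle B(s)v,v\rangle\,\dd s\ .
\end{equation}
Since $v$ is a tensor power,
\[
\langle e^{xN}v,v\rangle=\left\langle\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)v_0,v_0\right\rangle^{n-1}=(1-x/2)^{n-1}\ .
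\]
Differentiating $k-1$ times at $x=0$ gives $\langle N^{k-1}v,v\rangle=(-\frac12)^{k-1}\frac{(n-1)!}{(n-k)!}$. By \eqref{eq:frame} we get $\langle B(s)v,v\rangle=-c_k\,\breve q(\gamma'(s))$, and \eqref{eq:perturb} is the stated formula.
\end{proof}

\section{Correlations and the Pressure Metric}\label{sec:variance}

For real functions $f,g$ on $\UX$ of mean zero, put
\[
\Var(f,g)=\lim_{T\to\infty}\frac1T\int_{\UX}\left(\int_0^Tf\circ\phi_s\,\dd s\right)\left(\int_0^Tg\circ\phi_s\,\dd s\right)\dd\mu
\]
and $\Var(f)=\Var(f,f)$. We first compute this form on holomorphic differentials. We then recall its relation to the pressure metric and deduce Theorem \ref{thm:main}.

\subsection{The variance of a holomorphic differential}

\begin{theorem}{\sc[Correlation and variance]}\label{thm:variance}
Let $q$ and $p$ be holomorphic differentials of degrees $k\geq l\geq1$. For every $s\in\mathbb R$,
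\begin{equation}\label{eq:correlation}
\int_{\UX}(\breve q\circ\phi_s)\,\breve p\,\dd\mu=\cosh^{-2k}(s/2)\int_{\UX}\breve q\,\breve p\,\dd\mu\ .
\end{equation}
Consequently,
\begin{equation}\label{eq:variance}
\Var(\breve q,\breve p)=\frac{4^k\,[(k-1)!]^2}{(2k-1)!}\int_{\UX}\breve q\,\breve p\,\dd\mu\ ,
\end{equation}
and this vanishes if $k\neq l$.
\end{theorem}

\begin{proof}
Fix $u\in\UX$. Identify the universal cover of $X$ with the unit disk, with metric $4|\dd z|^2/(1-|z|^2)^2$, so that $u$ lifts to a positive real vector at $0$. The lift of $q$ is $Q(z)(2\,\dd z)^k$, with $Q$ holomorphic. The geodesic with initial velocity $e^{i\theta}u$ is $z(s)=re^{i\theta}$, where $r=\tanh(s/2)$, and it satisfies $2z'(s)=(1-r^2)e^{i\theta}$. Thus
\begin{align*}
\hat q\bigl(\phi_s(e^{i\theta}u)\bigr)&=(1-r^2)^k\,e^{ik\theta}\,Q(re^{i\theta})\\
&=(1-r^2)^k\,\hat q(e^{i\theta}u)+(1-r^2)^k\,e^{ik\theta}\bigl(Q(re^{i\theta})-Q(0)\bigr)\ .
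\end{align*}
As $Q$ is holomorphic, the Fourier series of the last term involves only the $e^{ij\theta}$ with $j>k$. Its real part is therefore orthogonal to $\theta\mapsto\breve p(e^{i\theta}u)$, which involves only $e^{\pm il\theta}$. Take real parts, multiply by $\breve p(e^{i\theta}u)$, and average over $\theta$ and then over $u$. Since $\mu$ is rotation invariant and $1-r^2=\cosh^{-2}(s/2)$, we obtain \eqref{eq:correlation}.

Let $C(s)$ be the left side of \eqref{eq:correlation}. By flow invariance of $\mu$ and dominated convergence,
\[
\Var(\breve q,\breve p)=\lim_{T\to\infty}\int_{-T}^T\Bigl(1-\frac{|s|}T\Bigr)C(s)\,\dd s=\int_{\mathbb R}C(s)\,\dd s\ .
\]
With $y=(1+r)/2$ we have $\cosh^{-2}(s/2)=4y(1-y)$ and $\dd y=y(1-y)\,\dd s$. Hence
\[
\int_{\mathbb R}\cosh^{-2k}(s/2)\,\dd s=4^k\int_0^1y^{k-1}(1-y)^{k-1}\,\dd y=\frac{4^k\,[(k-1)!]^2}{(2k-1)!}\ .\qedhere
\]
\end{proof}

\subsection{The pressure metric as a variance}
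For a Hitchin representation $\delta$, let $L_\delta(T)=\{\gamma:\log\lambda_\gamma(\delta)\leq T\}$. The \emph{entropy} $h(\delta)$ is the exponential growth rate of $\#L_\delta(T)$, and the \emph{renormalized intersection} is
\[
J(\delta,\delta')=\frac{h(\delta')}{h(\delta)}\lim_{T\to\infty}\frac1{\#L_\delta(T)}\sum_{\gamma\in L_\delta(T)}\frac{\log\lambda_\gamma(\delta')}{\log\lambda_\gamma(\delta)}\ .
\]
Hitchin representations are projective Anosov \cite{Lab}, so the general construction of \cite{BCLS} applies to them. We state it as follows; the last formula is \cite[Proposition 3.11]{BCLS}.

\begin{theorem}[Bridgeman--Canary--Labourie--Sambarino]\label{thm:bcls}
Near any Hitchin representation $\rho_0$ there is an analytic family of positive H\"older functions $f_\rho$ on $\UX$ with $\int_\gamma f_\rho\,\dd s=\log\lambda_\gamma(\rho)$ for all $\gamma$. The functions $h$ and $J(\rho_0,\cdot)$ are analytic, and the latter has a minimum at $\rho_0$. Given a smooth path $\rho_t$, put $F_t=-h(\rho_t)f_{\rho_t}$ and let $m$ be the equilibrium state of $F_0$. Then
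\[
\int\dot F\,\dd m=0\ ,\qquad
\left.\frac{\dd^2}{\dd t^2}\right|_{t=0}J(\rho_0,\rho_t)=-\frac{\Var_m(\dot F)}{\int F_0\,\dd m}\ ,
\]
where $\Var_m$ is defined like $\Var$, with $m$ in place of $\mu$.
\end{theorem}

At the Fuchsian point $\log\lambda_\gamma=(n-1)\ell_\gamma/2$. The geodesic flow has entropy one, so $h_0=h(\delta_0)=2/(n-1)$. The scaling chosen in the introduction is thus $\mathbf P_{\delta_0}=h_0^{-2}\Hess J(\delta_0,\cdot)$. It gives the formula from which \cite[\S6.2.1]{LW} starts.

\begin{lemma}\label{lem:pressure}
Let $\psi$ be a tangent vector at $\delta_0$. If $g$ is a H\"older function of $\mu$-mean zero with $\int_\gamma g\,\dd s=\dd\log\lambda_\gamma(\psi)$ for all $\gamma$, then $\mathbf P_{\delta_0}(\psi,\psi)=\Var(g)$.
\end{lemma}

\begin{proof}
By Liv\v sic's theorem \cite{Liv}, H\"older functions with equal periods are cohomologous: they differ by the derivative of a H\"older function along the flow. Such a difference changes neither means, nor variances, nor equilibrium states. Apply Theorem \ref{thm:bcls} to a path tangent to $\psi$. Then $F_0$ is cohomologous to $-1$, so $m$ is the measure of maximal entropy, which is $\mu$. Likewise $\dot F$ is cohomologous to $-h_0g-\dot h/h_0$. Taking means gives $\dot h=0$, so the Hessian equals $h_0^2\Var(g)$.
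\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $q=(q_2,\dots,q_n)$. By Theorem \ref{thm:gardiner} and \eqref{eq:L2}, Lemma \ref{lem:pressure} applies to $\psi^0(q)$ with $g=\sum_kc_k\breve q_k$. Theorem \ref{thm:variance} then gives
\[
\mathbf P_{\delta_0}\bigl(\psi^0(q),\psi^0(q)\bigr)=\sum_{k=2}^nc_k^2\Var(\breve q_k)\ .
\]
There are no cross terms, so distinct degrees are orthogonal. By \eqref{eq:variance} and \eqref{eq:L2}, the term of degree $k$ is
\[
2^{3-k}\left[\frac{(n-1)!}{(n-k)!}\right]^2\cdot\frac{4^k\,[(k-1)!]^2}{(2k-1)!}\cdot\frac1{2^{k+2}\pi|\chi(X)|}\int_X\|q_k\|^2\,\dd\sigma\ .
\]
The powers of two multiply to $2$, and the theorem follows. \qed

\appendix
\section{Comparison of constants}

Nothing in this appendix is needed for the proof. As elsewhere, statements and numbers from \cite{LW} refer to its arXiv version.

\subsection{The printed coefficient}
The ratio of our coefficient to that of \cite[Theorem 1.0.1]{LW} is $2^k/(2k-1)!$. It is the product of three factors.

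\begin{enumerate}
\item \emph{A factor $1/(2k-1)!$.} Appendix B of \cite{LW} uses $\binom{m+2k-1}{m}\sim m^{2k-1}$ as $m\to\infty$. The correct equivalent is $m^{2k-1}/(2k-1)!$, so the limit in \cite[Theorem 6.5.1]{LW} must be divided by $(2k-1)!$.

\item \emph{A factor $2$.} In \cite[\S6.5.2]{LW} the disk is given the metric $|\dd z|^2/(1-|z|^2)^2$, whose curvature is $-4$ instead of $-1$. This replaces $\cosh(s/2)$ by $\cosh s$ in \eqref{eq:correlation} and halves the variance.

\item \emph{A factor $2^{k-1}$.} In \cite[\S4.3]{LW} the value $\varphi_q(u)$ is taken to be $\hat q(u)N^{k-1}$, without the factor $2^{(k-1)/2}$ of \eqref{eq:frame}.
\end{enumerate}

The third factor can be regarded as a convention. If the Hitchin section is defined by $\frac12N^*+\varphi_q$, which amounts to replacing $q$ by $2^{(1-k)/2}q$, then Theorem \ref{thm:gardiner} becomes exactly the Gardiner formula of \cite{LW}, and the coefficient in Theorem \ref{thm:main} is divided by $2^{k-1}$. The first two factors do not involve Higgs bundles. They are the difference between \eqref{eq:variance} and \cite[Theorem 6.3.1]{LW}.

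\subsection{A check on Teichm\"uller space}
Let $n=k=2$. Theorem \ref{thm:gardiner} gives $\dot\ell_\gamma=2\sqrt2\int_\gamma\breve q\,\dd s$. A harmonic Beltrami differential $\nu$ changes the hyperbolic length element at the relative rate $\Re(\nu\,\dd\bar z/\dd z)$. So $\psi^0(q)$ corresponds to a harmonic $\nu$ with $|\nu|=2\sqrt2\,|\hat q|=\sqrt2\,\|q\|$, and Theorem \ref{thm:main} reads
\[
\Hess J=4\,\mathbf P=\frac{4}{3\pi|\chi(X)|}\int_X\|q\|^2\,\dd\sigma
=\frac43\cdot\frac{\int_X|\nu|^2\,\dd\sigma}{\operatorname{area}(X)}\ .
\]
This is Wolpert's formula \cite{Wol}, in the form given by McMullen \cite{McM}. The printed coefficient would give a power of two in place of $4/3$.

\subsection{Normalized deformations}
The normalized deformation of \cite{LW} is $\psi(q)=\eta_{k-1}\psi^0(q)$, where $\eta_{k-1}^2=\binom{n+1}{3}\big/\bigl([(k-1)!]^2\binom{n+k-1}{2k-1}\bigr)$. The corrected form of \cite[Corollary 6.1.2]{LW} is therefore
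\[
\mathbf P_{\delta_0}\bigl(\psi(q),\psi(q)\bigr)=\frac{2}{\pi|\chi(X)|}\binom{n+1}{3}\frac{[(n-1)!]^2}{(n-k)!\,(n+k-1)!}\int_X\|q\|^2\,\dd\sigma\ .
\]
Passing from $k$ to $k+1$ multiplies the coefficient by $(n-k)/(n+k)<1$. The coefficients are thus pairwise distinct, which is the property needed in \cite[Corollary 1.0.3]{LW}. Numerical values derived from the printed formula should be recomputed.

\end{document}
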